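# Semantic tree-width by moving tokens: a short proof and the exact complexity

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Fix $k\ge 1$. The *semantic tree-width $k$ problem* asks whether a given union of conjunctive two-way regular path queries (UC2RPQ) is equivalent to one of tree-width at most $k$. In the *one-way* problem, neither union may use inverse letters.

Barceló, Romero and Vardi [BRV16] proved that the two-way problem is ExpSpace-complete for $k=1$. The general result is due to Figueira and Morvan.

**Theorem 1** ([FM25]). *For every $k\ge1$, both problems are in 2ExpSpace and are ExpSpace-hard. For $k=1$, both are ExpSpace-complete.*

Feier, Gogacz and Murlak [FGM24] later represented the equivalent query by a Datalog program, to speed up evaluation. The proof in [FM25] is the only proof of the whole theorem that I know; I could not search the literature.

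**A simpler proof.** The Key Lemma of [FM25] repeatedly rewrites three objects that must be kept consistent: a refinement of the query, a homomorphic image of it, and a tagged tree decomposition. This takes two sections. A further section adapts the argument to a new width measure to handle $k=1$.

Here we instead label a tree with arbitrary sets of at most $k+1$ database vertices, subject to *no connectivity condition*. A query is read off only at the end, and its tree-width is automatically at most $k$. The combinatorics then reduces to a one-paragraph bound on distances in a token game (Lemma 3). Tagged and fine decompositions, induced paths, local acyclicity and contracted tree-width are not needed. One argument covers every $k\ge1$ and both problems.

**A stronger theorem.** Lemma 3 is the only source of the second exponential. Section 8, which is not needed for Theorem 1, sharpens that lemma and answers the question in [FM25, §10.1].

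**Theorem 2.** *For every $k\ge1$, both problems are ExpSpace-complete.*

**Credit.** Comparing a query with its best under-approximation comes from [BLR14, BRV16, FM25]. The use of sublanguages and the hardness gadget come from [FM25], and the partitions in Lemma 3 are a stripped-down form of its "profiles". Unravelling is standard for pebble games [DKV02]. Two-way automata are used for such queries in [CGLV00, BRV16].

Besides textbook facts, I use two published results, stated where needed: the conversion of two-way automata to one-way automata, and the hardness of query containment.

## 2. Definitions

Let $A$ be a finite alphabet. Put $\Sigma=A\cup\{a^-:a\in A\}$ for the two-way problem and $\Sigma=A$ for the one-way problem.

A *database* is a finite directed graph with edges labelled in $A$ and a tuple of distinguished vertices. Homomorphisms preserve labelled edges and this tuple. A walk may traverse an $a$-edge backwards, reading $a^-$. For $w\in\Sigma^*$, let $P_w$ be the path that spells $w$ from its first vertex to its last.

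A *query* is a conjunction of atoms $x\xrightarrow{L}y$ together with a tuple of free variables. Each label $L\subseteq\Sigma^*$ is given by an NFA. A *match* in a database $D$ is a map $h$ from variables to vertices such that:

- the free tuple is sent to the distinguished tuple;
- for each atom $x\xrightarrow{L}y$, some walk from $h(x)$ to $h(y)$ reads a word of $L$.

We write $D\models\gamma$ if $\gamma$ has a match in $D$. The letters $\Gamma,\Delta$ denote finite unions of queries, and $\Gamma\sqsubseteq\Delta$ means that every database satisfying $\Gamma$ satisfies $\Delta$. The tree-width of a query is that of its underlying graph. For a union it is the maximum over its members.

For NFA states $p,q$, the *sublanguage* $L_{pq}$ is the set of words leading from $p$ to $q$. Thus $\varepsilon\in L_{pp}$ and $L_{pq}L_{qr}\subseteq L_{pr}$.

An *expansion* of a query is a database obtained by replacing each atom with a fresh copy of $P_w$, for some $w$ in its label. If $w=\varepsilon$, the two ends are identified. The vertices that come from variables are the *joints*. The *skeleton* is the graph on the joints in which the two ends of each of these paths are adjacent. An expansion of a union is an expansion of one of its members.

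We use three standard facts.

**(F1)** $D\models\Gamma$ iff some expansion of $\Gamma$ maps homomorphically to $D$. Hence $\Gamma\sqsubseteq\Delta$ iff every expansion of $\Gamma$ satisfies $\Delta$.

**(F2)** Let $G$ be an expansion of a query of tree-width at most $k$. Its skeleton has tree-width at most $k$, since it arises by contracting edges. The graph $G$ has tree-width at most $\max(k,2)$: for each path $v_0\dots v_r$, attach the chain of bags $\{v_{i-1},v_i,v_r\}$, $i=1,\dots,r-1$, to a bag containing $v_0$ and $v_r$.

**(F3)** Let $tt'$ be an edge of a tree decomposition with bags $(W_t)$. Every walk from a bag on one side of $tt'$ to a bag on the other side meets $W_t\cap W_{t'}$.

Throughout, constants and polynomials may depend on $k$.

## 3. The token game

Fix a database $E$ and a query $\gamma$. A *configuration* is a pair $(v,q)$ of a vertex of $E$ and a state of an NFA of $\gamma$. It is *located at* $v$. Write $(u,p)\leadsto(v,q)$ if some walk from $u$ to $v$ reads a word of $L_{pq}$. This relation is reflexive and transitive.

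Take finitely many tokens, each declared forward or backward. A forward token may move from $c$ to $c'$ if $c\leadsto c'$, and a backward token may do so if $c'\leadsto c$. In particular a token may stay where it is, and successive moves can be merged.

A *formation* $C$ assigns a configuration to each token. Let $V(C)$ be the set of occupied vertices. In a *step* from $C$ to $C'$, every token makes one move, subject to
$$|V(C)\cup V(C')|\le k+1 .$$

**Lemma 3.** *With at most $m$ tokens, if one formation is reachable from another, then it is reachable in at most $(k+1)k^m+1$ steps.*

*Proof.* Take a shortest sequence $C_0,\dots,C_\ell$. Each inner formation $C_i$ occupies at most $k$ vertices. Otherwise $V(C_i)$ would contain both $V(C_{i-1})$ and $V(C_{i+1})$, and $C_i$ could be omitted. Grouping tokens by location therefore gives one of at most $k^m$ partitions. If inner formations $C_i$ and $C_j$, with $i<j$, give the same partition, we can go from $C_i$ to $C_j$ by moving one group at a time. This takes at most $k$ steps, each involving at most $k$ current locations and one destination. So $j-i\le k$. Each partition thus occurs at most $k+1$ times, and $\ell-1\le(k+1)k^m$. ∎

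## 4. Small witnesses

**Proposition 4.** *Let $G$ be an expansion of a query of tree-width at most $k$, and let $f:G\to E$ be a homomorphism. Let $\gamma$ have at most $m$ variables, at most $m$ atoms, and a match $h$ in $G$ whose values are joints. Let $\ell$ bound all finite distances in the game on $E$ and $\gamma$ with at most $m$ tokens.*

*Then there is a query $\alpha$ of tree-width at most $k$ such that $E\models\alpha$ and $\alpha\sqsubseteq\gamma$. It has at most $2m^2(\ell+1)$ atoms, all labelled by sublanguages of $\gamma$.*

*Proof.* If $\gamma$ has no variables, take $\alpha=\gamma$. Otherwise, take a tree decomposition $(T,(W_t))$ of the skeleton of $G$ of width at most $k$, and put $B_t=f(W_t)$. For each variable $x$ of $\gamma$, choose a node $t_x$ with $h(x)\in W_{t_x}$, and put $\hat x=f(h(x))$.

**Routing.** For each atom $x\xrightarrow{L}y$, fix a witnessing walk in $G$ and an accepting run on it. Call the tree path $t_x=t_0,\dots,t_r=t_y$ the *route* of the atom.

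Successive joints on the walk are equal or adjacent in the skeleton. By (F3), the walk meets $W_{t_0}\cap W_{t_1}$. At that moment or later it meets $W_{t_1}\cap W_{t_2}$, and so on. Record the states at these moments and apply $f$ to the vertices. We obtain:

> $(*)$ There is a chain $(\hat x,p)=c_0\leadsto c_1\leadsto\dots\leadsto c_{r+1}=(\hat y,q)$, with $p$ initial and $q$ final in the NFA of the atom, such that $c_i$ and $c_{i+1}$ are located in $B_{t_i}$ for $0\le i\le r$.

For $1\le i\le r$, write $c_i$ on the tree edge $t_{i-1}t_i$. From now on we forget $G$ and its decomposition. We maintain only $(*)$, $\hat x\in B_{t_x}$ and $|B_t|\le k+1$.

**Shortening.** Restrict $T$ to the smallest subtree containing all the $t_x$. Call these nodes and the branching nodes *stations*. Every leaf is some $t_x$, so there are at most $2m$ stations. They divide the tree into at most $2m$ paths, called *legs*. A route uses either all the edges of a leg or none.

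Orient a leg, and take one token for each atom whose route uses it. The token is forward or backward according to the direction of the route. Each edge of the leg now carries a formation. By $(*)$, consecutive formations are related by a step, since both are located in the set $B_t$ between them.

Replace this sequence by one of at most $\ell$ steps with the same first and last formations. Rebuild the leg with one edge per formation, and give the node between consecutive formations $C,C'$ the set $V(C)\cup V(C')$. Stations keep their sets, so $(*)$ still holds. After doing this for every leg, $T$ has at most $2m(\ell+1)$ nodes.

**Unravelling.** Take a variable $[t,v]$ for each node $t$ and each $v\in B_t$. Identify $[t,v]$ with $[t',v]$ whenever $t,t'$ are adjacent and $v\in B_t\cap B_{t'}$. For each chain in $(*)$, writing $c_i=(v_i,q_i)$, put into $\alpha$ the atoms
$$[t_i,v_i]\xrightarrow{L_{q_iq_{i+1}}}[t_i,v_{i+1}]\qquad(0\le i\le r).$$
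The free tuple of $\alpha$ is that of $\gamma$, with each $x$ replaced by $[t_x,\hat x]$. Discard unused variables. There are at most $m|T|$ atoms, and:

- The sets $\{[t,v]:v\in B_t\}$ give a tree decomposition of width at most $k$, because identifications were made only along tree edges.
- The map $[t,v]\mapsto v$ is a match of $\alpha$ in $E$.
- The atoms created for $x\xrightarrow{L}y$ lead consecutively from $[t_x,\hat x]$ to $[t_y,\hat y]$, and the product of their labels is included in $L$. So any match $\mu$ of $\alpha$ gives the match $x\mapsto\mu([t_x,\hat x])$ of $\gamma$. ∎

## 5. Moving a match to the joints

Let $n$ be the length of the input $\Gamma$. It bounds the arity and the numbers of variables, atoms, states and letters.

Consider the queries $\beta(s,t)$ with two free variables and at most $3n$ atoms, labelled by sublanguages of $\Gamma$. There are $2^{\mathrm{poly}(n)}$ of them up to renaming. Put
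$$K_\beta=\{w\in\Sigma^*: P_w\models\beta,\text{ with $s,t$ sent to the first and last vertex}\}.$$
A walk reading $w$ is a homomorphic image of $P_w$. Hence the atom $s\xrightarrow{K_\beta}t$ implies $\beta(s,t)$.

An NFA for $K_\beta$ can be built in time $2^{\mathrm{poly}(n)}$ as follows. Annotate each vertex of $P_w$ with the variables sent to it. An NFA with $2^{O(n)}$ states checks that each variable occurs once and that $s,t$ are at the proper ends. Each atom is checked by a two-way NFA with $O(n)$ states, which guesses the witnessing walk. By Shepherdson's construction, a two-way NFA with $r$ states has an equivalent one-way automaton with $2^{O(r^2)}$ states, computable in exponential time (see [Var89]). Intersect these automata and erase the annotations.

**Lemma 5.** *Suppose that an expansion $G$ of some query satisfies $\gamma\in\Gamma$. Then some query $\gamma'\sqsubseteq\gamma$ has a match in $G$ whose values are joints. It has at most $3n$ atoms, each labelled by a sublanguage of $\Gamma$ or by some $K_\beta$.*

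*Proof.* Fix a match of $\gamma$, with witnessing walks and accepting runs. Cut each walk that visits a joint at its first and last such visits, and leave the other walks whole. For each piece, going from $u$ in state $p$ to $v$ in state $q$, write the atom $u\xrightarrow{L_{pq}}v$. Here vertices of $G$ serve as variables, and the distinguished tuple is free. This query has at most $3n$ atoms and is contained in $\gamma$.

Consider one of the paths making up $G$, say a copy of $P_w$ from the joint $u$ to the joint $v$. A piece with an end in its interior visits no joint, except possibly at its other end. It can therefore be viewed as a walk in $P_w$, even if $u=v$.

So the atoms of these pieces, if there are any, form an instance $\beta(u,v)$ of a query $\beta(s,t)$ with $w\in K_\beta$. Their interior variables are not free and occur in no other atom. Replace them by the single atom $u\xrightarrow{K_\beta}v$, which holds in $G$ and implies $\beta(u,v)$. Doing this for every path gives $\gamma'$. ∎

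## 6. The upper bounds of Theorem 1

We need a bound on containment testing. Bounds of this kind are known, and [FM25] imports one from [Fig20]. The appendix gives a direct proof.

**Lemma 6.** *If $\Gamma,\Delta$ have total length $s$ and each query in $\Delta$ has at most $d$ atoms, where $d\ge1$, then $\Gamma\sqsubseteq\Delta$ is decidable in space $s^{O(d)}$.*

The query $\gamma'$ of Lemma 5 has at most $7n$ variables. Accordingly, put
$$m=7n,\qquad \ell=(k+1)k^m+1,\qquad N=2m^2(\ell+1).$$
A *candidate* is a query of the same arity as $\Gamma$, of tree-width at most $k$, with at most $N$ atoms, each labelled by a sublanguage of an NFA of $\Gamma$ or of the NFA of some $K_\beta$. Let $\Gamma^*$ be the finite union, up to renaming, of the candidates contained in $\Gamma$.

**Claim.** *$\Gamma$ is equivalent to a union of tree-width at most $k$ iff $\Gamma\sqsubseteq\Gamma^*$.*

*Proof.* If $\Gamma\sqsubseteq\Gamma^*$, then $\Gamma^*$ is such a union. Conversely, let $\Delta$ be such a union, and let $E$ be an expansion of $\Gamma$. Since $E\models\Delta$, some expansion $G$ of $\Delta$ maps to $E$. Since $\Delta\sqsubseteq\Gamma$, the database $G$ satisfies some $\gamma\in\Gamma$. Lemma 5, Proposition 4 and Lemma 3 give a candidate $\alpha$ with $E\models\alpha$ and $\alpha\sqsubseteq\gamma'\sqsubseteq\gamma$. Thus $E\models\Gamma^*$, and (F1) concludes. ∎

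There are $2^{\mathrm{poly}(n,N)}$ candidates, each of length at most $2^{\mathrm{poly}(n,N)}$. Enumerate them, checking tree-width by brute force. Use Lemma 6 to select those contained in $\Gamma$, and once more to test $\Gamma\sqsubseteq\Gamma^*$. The total space is
$$2^{\mathrm{poly}(n,N)}.\tag{1}$$
In general $N=2^{O(n)}$, which gives 2ExpSpace. For $k=1$ we have $\ell=3$ and $N=O(n^2)$, which gives ExpSpace. All queries were over $\Sigma$, so this covers both problems.

*Remark.* The argument for the converse works for any database $E$ with $E\models\Delta\sqsubseteq\Gamma$. It therefore also shows that $\Gamma^*$ is the maximal under-approximation of $\Gamma$ of tree-width at most $k$.

## 7. The lower bound of Theorem 1

We start from the same result as [FM25], namely [Fig20, Lemma 8], which refines [CGLV00]:

> Given NFAs for $K,L_1,\dots,L_p\subseteq A^*$, it is ExpSpace-hard to decide whether the Boolean query $x\xrightarrow{K}y$ is contained in the Boolean query $\lambda=\bigwedge_i x'\xrightarrow{L_i}y'$.

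We may assume that every $L_i$ is nonempty, since otherwise containment just means $K=\varnothing$. With a new letter $\#$, define the Boolean one-way queries
$$\varphi= x\xrightarrow{K}y\ \wedge\ y\xrightarrow{\#}y,\qquad
\psi=\lambda\ \wedge\ y'\xrightarrow{A^*}z_1\ \wedge\bigwedge_{1\le i<j\le k+3}z_i\xrightarrow{\#}z_j .$$
The reduction outputs $\varphi\wedge\psi$.

*Suppose the containment holds.* An expansion of $\varphi$ is a directed path satisfying $\lambda$, with a $\#$-loop at its end. Sending all the $z_i$ to that end gives a match of $\psi$. So $\varphi\wedge\psi$ is equivalent to $\varphi$, which is one-way and has tree-width 1.

*Suppose the containment fails.* Then some expansion $E_1$ of $\varphi$ does not satisfy $\lambda$. Let $E_2$ be any expansion of $\psi$; it has no $\#$-loop. The disjoint union $E$ of $E_1$ and $E_2$ satisfies $\varphi\wedge\psi$.

Assume that $\varphi\wedge\psi$ is equivalent to a union $\Delta$ of tree-width at most $k$, possibly two-way. Then some expansion $G$ of $\Delta$ has a homomorphism $f:G\to E$, and $\psi$ has a match $h$ in $G$. Since $\psi$ is connected and $E_1\not\models\lambda$, the match $f\circ h$ lies in $E_2$. As $E_2$ has no $\#$-loop, the vertices $h(z_i)$ are distinct. They form a clique of size $k+3$, so $G$ has tree-width at least $k+2$. This contradicts (F2).

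Both problems are therefore ExpSpace-hard, even for a single Boolean one-way query. **This completes the proof of Theorem 1.** ∎

## 8. ExpSpace for every $k$

The Claim only requires the case where $E$ is an expansion of $\Gamma$. Such a database consists of a few paths, and on it the token game has polynomial distances.

**Lemma 7.** *Let $E$ be an expansion of $\Gamma$ and let $\gamma\in\Gamma$. In the game on $E$ and $\gamma$ with at most $n$ tokens, all finite distances are $O(n^{3k+3})$.*

*Proof.* The vertices of $E$ are divided into at most $n$ joints and at most $n$ *segments*, the interiors of its paths. Call a configuration *marked* if it is located at a joint. There are at most $n^2$ marked configurations. Call $c,c'$ *equivalent* if $c\leadsto c'\leadsto c$.

**Cells.** For a marked $d$, let $U_d$ be the set of locations of configurations equivalent to $d$. Every configuration on a closed run through $d$ is equivalent to $d$. So $U_d$ is connected and contains a joint, and hence it meets each segment in the union of a prefix and a suffix.

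We can therefore cut each segment into at most $2n^2+1$ intervals such that every $U_d$ contains or avoids each interval. These intervals and the individual joints are the *cells*. There are $O(n^3)$ cells.

**Signatures.** Take a shortest sequence of steps between two formations. As in Lemma 3, its inner formations occupy at most $k$ vertices. The *signature* of an inner formation records:

1. for each token, in configuration $c$, the set of marked $d$ with $c\leadsto d$ and the set of marked $d$ with $d\leadsto c$;
2. the number of occupied vertices in each cell.

Each set in item 1 changes monotonically along the sequence, so item 1 takes at most $2n^3+1$ values. Item 2 takes $O(n^{3k})$ values. It remains to show that if $C$ precedes $C'$ and has the same signature, then $k+2$ steps lead from $C$ to $C'$. Each signature then occurs at most $k+3$ times.

Put $X=V(C)$ and $Y=V(C')$. By item 2, $|X|=|Y|\le k$. Let $F$ be the forest on $X\cup Y$ in which two vertices are adjacent if they lie on the same segment with no vertex of $X\cup Y$ between them.

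**Tokens can follow $F$.** We show that each token can go from its configuration $c$ in $C$ to its configuration $c'$ in $C'$ while visiting, in order, the vertices of some path of $F$ from $X$ to $Y$. The path may be a single vertex. By symmetry, consider a forward token, and take a run witnessing $c\leadsto c'$.

- If the run avoids the joints, it stays in one segment. Its first visits to the vertices between its two ends occur in order, which gives the path.
- Otherwise $c\leadsto d\leadsto c'$ for some marked $d$. Item 1 gives $d\leadsto c$ and $c'\leadsto d$, so $c,d,c'$ are equivalent. The token can thus visit any sequence of vertices of $U_d$ and finish in $c'$. The cell containing the location of $c'$ lies in $U_d$, and by item 2 it contains a vertex of $X$. Take the path of $F$ from that vertex to the location of $c'$, which stays in the cell.

**Scheduling.** Each of these paths contains a vertex of $X\cap Y$ or traverses an edge from $X\setminus Y$ to $Y\setminus X$. In one step within $X$, move each token to that vertex or to the start of that edge. Now every token is in $X\cap Y$, or is waiting in $X\setminus Y$ to cross an edge of $F$ into $Y\setminus X$.

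Suppose $X\ne Y$. Since $F$ is a forest and $|X\setminus Y|=|Y\setminus X|$, fewer than $2|X\setminus Y|$ edges join these two sets. So there are $x\in X\setminus Y$ and $y\in Y\setminus X$ such that $x$ has no neighbour in $Y\setminus X$ except possibly $y$. In one step within $X\cup\{y\}$, let all tokens waiting for $y$ cross. This empties $x$. Replace $X$ by $(X\setminus\{x\})\cup\{y\}$. The condition on the tokens still holds.

After at most $k$ such steps, $X=Y$. One last step within $Y$ reaches $C'$. ∎

*Proof of Theorem 2.* Only the upper bound for $k\ge2$ remains. In the proof of the Claim, $G$ then has tree-width at most $k$, by (F2). Regard $G$ as an expansion of the query with one atom for each edge of $G$ and an $\varepsilon$-loop at each vertex. Every vertex is now a joint, so Proposition 4 applies directly to $\gamma$, without Lemma 5.

Take $m=n$ and take $\ell$ from Lemma 7. The Claim then holds with $N=O(n^{3k+5})$, and the space bound (1) is singly exponential. ∎

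## Appendix. Proof of Lemma 6

This is a composition argument in the style of Feferman and Vaught. We may assume $d\le s$.

Consider databases in which at most $s+2$ vertices are named as *ports*. A *test* is a conjunction of at most $2d$ atoms labelled by sublanguages of $\Delta$. Each end of an atom is a port or an existential variable, and at most $2d$ ends in total are variables. There are $s^{O(d)}$ tests up to renaming of variables. The *type* of a database is the set of tests it satisfies.

**Gluing.** Let $D=D_1\cup D_2$, where every shared vertex is a port of both parts, and the ports of $D$ are those of the two parts. We compute the type of $D$ from the types of $D_1$ and $D_2$.

First, the relation $\leadsto$ between configurations at ports of $D$ is the transitive closure of the union of the corresponding relations in $D_1$ and $D_2$. To see this, cut a walk at all its visits to ports.

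Next, a test holds in $D$ iff we can assign each variable to side 1 or 2, and split some atoms $x\xrightarrow{L_{pq}}y$ into
$$x\xrightarrow{L_{pp'}}z\xrightarrow{L_{p'q'}}z'\xrightarrow{L_{q'q}}y\qquad(z,z'\text{ ports}),$$
so that:

- no atom joins variables of different sides;
- every atom between two ports holds in $D$;
- for $i=1,2$, the atoms containing a variable of side $i$ form a test true in $D_i$.

These conditions clearly suffice. Conversely, given a match, assign each variable to a side containing its image. Split each walk that visits a port at its first and last such visits. Every piece with a variable end then lies in the side of that variable. Splitting creates no new variable ends, so the two conjunctions in the third condition are indeed tests. Trying all choices computes the type of $D$ in space $s^{O(d)}$.

**The algorithm.** By (F1), non-containment means that some expansion of $\Gamma$ fails $\Delta$. Guess a query of $\Gamma$ and the atoms to be expanded by $\varepsilon$, checking that their labels allow it. Start with the resulting joints as isolated ports.

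Guess the other paths edge by edge, running the corresponding NFAs to check their words. Store only the type of the database built so far, with the joints and the current end of the unfinished path as ports. Adding an edge means gluing a one-edge database. The types of edgeless and one-edge databases are computed by brute force. When a vertex ceases to be a port, discard the tests that mention it and reuse its name.

The final type determines whether $\Delta$ holds. Indeed, a query of $\Delta$ becomes a test once we substitute the distinguished vertices for its free variables, checking that repeated variables receive equal values, and choose an initial and a final state for each atom.

Thus non-containment is in nondeterministic space $s^{O(d)}$, and Savitch's theorem finishes the proof. ∎

## References

- **[BLR14]** P. Barceló, L. Libkin, M. Romero. Efficient approximations of conjunctive queries. *SIAM J. Comput.* 43(3), 2014.
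- **[BRV16]** P. Barceló, M. Romero, M. Y. Vardi. Semantic acyclicity on graph databases. *SIAM J. Comput.* 45(4), 2016.
- **[CGLV00]** D. Calvanese, G. De Giacomo, M. Lenzerini, M. Y. Vardi. Containment of conjunctive regular path queries with inverse. *KR*, 2000.
- **[DKV02]** V. Dalmau, P. Kolaitis, M. Y. Vardi. Constraint satisfaction, bounded treewidth, and finite-variable logics. *CP*, 2002.
- **[FGM24]** C. Feier, T. Gogacz, F. Murlak. Evaluating graph queries using semantic treewidth. *ICDT*, 2024.
- **[Fig20]** D. Figueira. Containment of UC2RPQ: the hard and easy cases. *ICDT*, 2020.
- **[FM25]** D. Figueira, R. Morvan. Semantic tree-width and path-width of conjunctive regular path queries. *Log. Methods Comput. Sci.* 21(1), 2025. Conference version: *ICDT*, 2023.
- **[Var89]** M. Y. Vardi. A note on the reduction of two-way automata to one-way automata. *Inform. Process. Lett.* 30, 1989.
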